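\documentclass[aps,prl,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\prlsection}[2]{{\it\textbf{#1}{#2}}---}
\newcommand{\dN}{\Delta N_{\rm eff}}
\newcommand{\Yp}{Y_{\rm p}}
\newcommand{\MeV}{~{\rm MeV}}

\begin{document}

\title{Hiding extra radiation from Big Bang Nucleosynthesis with colder neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Extra radiation can raise the Hubble constant inferred from the early Universe, but Big Bang Nucleosynthesis (BBN) now limits it to $\dN\le0.15$. Huang and Rodejohann reached $\dN\simeq0.7$ by heating the neutrinos with a thermal MeV-scale scalar. Their cancellation leaves a helium excess that the 2026 data disfavor. We show that the excess can change sign when the scalar coupling is of order $10^{-6}$. The number $n_\nu+n_{\bar\nu}+2n_\phi$ is then conserved, and the decays make the neutrinos colder and more numerous. A scalar of about $1.3\MeV$ gives $\dN\simeq0.8$ and fits both helium and deuterium, with no lepton asymmetry. A scalar of $2.6\MeV$ underproduces helium and makes room for further dark radiation, up to a total $\dN=1.1$--$1.5$ at standard helium. The BBN limit is then set by deuterium, $\dN\lesssim1.0$--$1.1$. The calculation is semi-analytic and does not address the separate limits from the microwave background.
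\end{abstract}

\maketitle

\prlsection{Introduction}{.}%
Local distance measurements give $H_0=73.50\pm0.81~{\rm km/s/Mpc}$~\cite{H0DN}, while the cosmic microwave background (CMB) gives $67.4\pm0.5~{\rm km/s/Mpc}$ within $\Lambda$CDM~\cite{Planck}. Many proposed explanations add radiation, $\dN\sim0.5$--$1$, before recombination. If this radiation is already present during BBN, it overproduces helium.

Huang and Rodejohann~\cite{HR} addressed the problem with a real scalar of mass $m_\phi$ that stays in equilibrium with the neutrinos. We use the same interaction, with a flavor-universal coupling,
\begin{equation}\label{eq:L}
\mathcal L\supset\frac g2\,\phi\sum_{\ell=e,\mu,\tau}\overline{\nu_{\ell\rm L}}\,\nu^{\rm c}_{\ell\rm L}+{\rm h.c.}
\end{equation}
In their scenario the scalar heats the neutrinos, which speeds up neutron burning and offsets most of the faster expansion. They found $\dN\simeq0.7$ acceptable. At $m_\phi=2.4\MeV$, where $\dN\simeq0.6$, a helium excess $\delta\Yp\simeq0.0015$ remained.

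The error on helium has since shrunk by a factor of three. The measured abundances are~\cite{LBT,Cooke}
\begin{equation}\label{eq:obs}
\Yp=0.2458\pm0.0013,\quad 10^5\,{\rm D/H}=2.527\pm0.030,
\end{equation}
and BBN alone bounds decoupled radiation by $\dN\le0.15$ at $2\sigma$~\cite{Yeh}. Recent analyses conclude that a larger amount probably has to be created after BBN~\cite{GH,LSW}, as in Refs.~\cite{Aloni,Garny}.

Late creation may leave a different problem. Fits with a high $H_0$ favor a high baryon density $\omega_b$ and hence little deuterium~\cite{Gio}. With the \texttt{PRIMAT} nuclear rates the deficit is $3.1\sigma$~\cite{Poulin}, though it is milder with other rates~\cite{Yeh,LSW}. Faster expansion would repair it. Ref.~\cite{Poulin} finds that helium prevents ordinary extra radiation from doing so, and invokes a transient dark energy.

In this work we show that Eq.~(\ref{eq:L}) can remove the helium excess entirely. When $g$ is small enough that only decays and inverse decays are fast, neutrinos and antineutrinos acquire the same positive chemical potential and their temperature \emph{falls}. More neutrinos are available to destroy neutrons, and fewer antineutrinos lie in the energetic tail that creates them. There are three consequences, collected in Table~\ref{tab:main}.

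(i) For $m_\phi\simeq1.3\MeV$ the scalar alone gives $\dN\simeq0.8$, with helium and deuterium both within about $1\sigma$ of Eq.~(\ref{eq:obs}). Pure heating at this mass gives $\dN=0.72$ and a $4\sigma$ helium excess.

(ii) For $m_\phi\simeq2.6\MeV$ the helium shift is negative, $\delta\Yp=-0.006$ to $-0.010$, although $\dN=0.6$--$0.7$.

(iii) This deficit can be filled with independent dark radiation, until the total $\dN$ reaches the limit set by deuterium.

\begin{table*}[t]
\centering
\begin{tabular}{|l|ccc|c|ccc|c|cc|}
\hline
Scenario & $m_\phi$ & $T_{\rm d}$ & $N_{\rm dr}$ & $\dN$ & $10^3\mathcal E$ & $10^3\mathcal C$ & $10^3\mathcal B$ & $\delta\Yp$ & $\Yp$ & $10^5\,$D/H\\
\hline
Standard BBN & -- & -- & 0 & 0 & 0 & 0 & 0 & 0 & 0.2471 & 2.38\\
Decoupled radiation & -- & -- & 0.80 & 0.80 & 40.1 & 0 & 0 & $+0.0099$ & 0.2570 & 2.64\\
\hline
Pure heating, as in Ref.~\cite{HR} & 1.29 & 1.72 & 0 & 0.72 & 33.3 & $-18.1$ & 0.7 & $+0.0039$ & 0.2510 & 2.58\\
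 & 2.59 & 1.72 & 0 & 0.58 & 28.5 & $-21.2$ & 0.3 & $+0.0019$ & 0.2490 & 2.54\\
\hline
Number conserved & 1.29 & 1.72 & 0 & 0.78 & 35.1 & $-39.5$ & 2.7 & $-0.0004$ & 0.2467 & 2.58\\
 & 1.29 & 2.59 & 0 & 0.84 & 37.2 & $-46.0$ & 2.8 & $-0.0015$ & 0.2456 & 2.58\\
 & 2.59 & 1.72 & 0 & 0.60 & 29.6 & $-54.5$ & 0.5 & $-0.0060$ & 0.2411 & 2.50\\
 & 2.59 & 2.59 & 0 & 0.73 & 35.2 & $-74.3$ & 0.3 & $-0.0096$ & 0.2375 & 2.51\\
\hline
Number conserved, & 2.59 & 1.72 & 0.49 & 1.09 & 52.0 & $-52.6$ & 0.5 & $0.0000$ & 0.2471 & 2.65\\
with dark radiation & 2.59 & 2.59 & 0.80 & 1.53 & 69.8 & $-70.3$ & 0.3 & $0.0000$ & 0.2471 & 2.76\\
\hline
\end{tabular}
\caption{Abundances from Eqs.~(\ref{eq:master}) and (\ref{eq:D}), at $\omega_b=0.02272$ with the \texttt{PRIMAT} baseline of Ref.~\cite{Poulin}. The mass $m_\phi$ and the neutrino decoupling temperature $T_{\rm d}$ are in MeV. $N_{\rm dr}$ is additional decoupled radiation and $\dN$ is the final total. The terms $\mathcal E$, $\mathcal C$ and $\mathcal B$ are the contributions of expansion, neutrino capture and Pauli blocking to $\delta\Yp/\Yp$. We estimate a $15\%$ uncertainty on $\mathcal C$.}
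\label{tab:main}
\end{table*}

Several ingredients are known. The chemical potential generated by $\phi\leftrightarrow\nu\nu$, and its treatment by conservation laws, appear in Refs.~\cite{EW,Escudero} for light Majorons. Out-of-equilibrium decays into $\nu_e$ can lower helium~\cite{decays}. So can a lepton asymmetry~\cite{Barger,Toda}, which has to be supplied separately. Parametrized spectral distortions were constrained together with dark radiation in Ref.~\cite{gray}.

The closest earlier calculation is the Boltzmann scan of Huang, Ohlsson and Zhou~\cite{HOZ}, whose range includes our couplings. For a $2.5\MeV$ vector boson with $\dN\simeq1.5$, they noticed nearly unchanged abundances after refitting the baryon density, and attributed this to a higher neutrino temperature. At the CMB baryon density that point exceeds the deuterium limit found below. Our conservation argument also suggests a lower temperature at their coupling of $10^{-6}$; we have not recomputed the vector case. To our knowledge, the reversal of the helium shift by number conservation in equilibrium, and results (i)--(iii), are new.

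We first derive the mechanism and then compare it with the data. No numerical code was run. The numbers follow from closed formulas and a ten-point quadrature, tabulated in the appendix.

\prlsection{Colder neutrinos for BBN}{.}%
Decays and inverse decays are in equilibrium at $T\sim1\MeV$ if $g\gtrsim2\times10^{-10}\,({\rm MeV}/m_\phi)$. Pair reactions $\nu\bar\nu\leftrightarrow\phi\phi$ have a rate of order $g^4T$ or less, and are slow if $g\lesssim5\times10^{-6}$~\cite{HOZ}. They become Boltzmann suppressed at $T<m_\phi$. We take $g\simeq2\times10^{-6}$ and negligible scalar self-couplings. Then $g^4T/H\simeq0.04$ at $1\MeV$, even before phase-space suppression. At the best-fit coupling $g_{\tau\tau}=0.07$ of Ref.~\cite{HR} the pair reactions are fast, so the vanishing chemical potential used there is appropriate.

Equilibrium of both $\phi\leftrightarrow\nu\nu$ and $\phi\leftrightarrow\bar\nu\bar\nu$ imposes a common temperature $T_\nu$ and
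\begin{equation}
\mu_\nu=\mu_{\bar\nu}=\tfrac12\mu_\phi\equiv\alpha T_\nu .
\end{equation}
These reactions conserve $\mathcal N=n_\nu+n_{\bar\nu}+2n_\phi$, as does weak scattering among neutrinos. Reactions with electrons enforce $\alpha=0$ and $T_\nu=T_\gamma$ down to a temperature $T_{\rm d}$, where we treat decoupling as sudden. The transfer rates in the appendix give $T_{\rm d}=1.7$--$2.5\MeV$. We cover this range with $T_{\rm d}=4Q/3$ and $2Q$, where $Q=m_n-m_p=1.293\MeV$. Our benchmark masses are $m_\phi=Q$ and $2Q$.

Let $T=T_{\rm d}a_{\rm d}/a$ be the temperature that standard neutrinos would have. The photon temperature is then the standard function of $T$. Define
\begin{equation}
z=\frac{T_\nu}{T},\qquad y=\frac QT,\qquad x=\frac{m_\phi}{zT},
\end{equation}
and $F_k(\alpha)=-{\rm Li}_{k+1}(-e^\alpha)$. In units of $T_\nu^3/\pi^2$ or $T_\nu^4/\pi^2$, the conserved number, the pressure and the enthalpy $w=\rho+P$ are
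\begin{align}
\hat{\mathcal N}&=6F_2(\alpha)+x^2\sum_{j\ge1}\frac{e^{2j\alpha}}{j}K_2(jx),\notag\\
\hat P&=6F_3(\alpha)+\frac{x^2}{2}\sum_{j\ge1}\frac{e^{2j\alpha}}{j^2}K_2(jx),\label{eq:thermo}\\
\hat w&=24F_3(\alpha)+\frac{x^3}{2}\sum_{j\ge1}\frac{e^{2j\alpha}}{j}K_3(jx).\notag
\end{align}
The entropy per unit of $\mathcal N$ is $\sigma=\hat w/\hat{\mathcal N}-\alpha$. Comoving entropy and number are both conserved, so with $x_{\rm d}=m_\phi/T_{\rm d}$,
\begin{equation}\label{eq:adiabat}
\sigma(x,\alpha)=\sigma(x_{\rm d},0),\quad z^3\hat{\mathcal N}(x,\alpha)=\hat{\mathcal N}(x_{\rm d},0).
\end{equation}
These two equations fix $\alpha(y)$ and $z(y)$. Pure heating corresponds instead to $\alpha=0$ and constant $z^3\hat w$. Including decoupled radiation $N_{\rm dr}$, the energy excess is
\begin{equation}\label{eq:dN}
\dN(y)=N_{\rm dr}+3\left[\frac{z^4(\hat w-\hat P)}{18F_3(0)}-1\right].
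\end{equation}

The final state has $\alpha>0$, and more energy than with pure heating, whenever $\sigma(x_{\rm d},0)<4.202$. To see this, note that $\sigma=4F_3/F_2-\alpha$ once the scalars are gone. Hence
\begin{equation}
\frac{{\rm d}\sigma}{{\rm d}\alpha}=3-\frac{4F_1F_3}{F_2^2}<0 .
\end{equation}
The sign is the Cauchy--Schwarz inequality $M_3^2<M_2M_4$ for the moments $M_k=\int_0^\infty u^kf(1-f)\,{\rm d}u=k!\,F_{k-1}$ of $f=(e^{u-\alpha}+1)^{-1}$. Thus $\sigma$ falls from $4.202$ to $0$ as $\alpha$ runs from $0$ to $\infty$, and Eq.~(\ref{eq:adiabat}) has a unique positive root. At fixed entropy, $\mathcal N\propto1/\sigma$ grows with $\alpha$, and ${\rm d}\rho=\mu_\nu\,{\rm d}\mathcal N>0$ gives the statement about the energy.

For example, $x_{\rm d}=3/4$ has $\sigma=3.614$ and ends at $\alpha=0.747$, $z=0.890$. The neutrinos are $11\%$ colder than in the standard case, but $37\%$ more numerous, and they carry $26\%$ more energy.

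We now turn to the neutron fraction $X$, using the freeze-out model of Bernstein, Brown and Feinberg~\cite{BBF} as the baseline. Its $n\to p$ rate, in units of the standard Hubble rate, is
\begin{equation}
A(y)=\frac{12+6y+y^2}{4y^3},
\end{equation}
and the $p\to n$ rate is $Ae^{-y}$. Half of each comes from neutrino capture and half from $e^\pm$ capture. The modified evolution is therefore
\begin{align}
\frac{{\rm d}X}{{\rm d}\ln y}&=\frac Ah\left[r_pe^{-y}(1-X)-r_nX\right],\label{eq:X}\\
r_n&=\frac{1+R_n}{2},\qquad r_p=\frac{R_e+R_p}{2}.\notag
\end{align}
Here $h=[1+7\dN(y)/43]^{1/2}$ is the enhancement of the expansion rate. The factors $R_n$, $R_p$ and $R_e$ are the rates of $\nu_en\to pe^-$, $\bar\nu_ep\to ne^+$ and $e^-p\to n\nu_e$ relative to their standard values.

Neglecting the electron mass and electron blocking, the first two rates are proportional to $\int p^2(p+Q)^2f_\nu(p)\,{\rm d}p$ and $\int p^2(p+Q)^2f_\nu(p+Q)\,{\rm d}p$. Integration gives
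\begin{align}
R_n&=\frac{G(\alpha,z)}{G(0,1)},\qquad R_p=\frac{G(\alpha-y/z,z)}{G(-y,1)},\label{eq:R}\\
G(\beta,z)&=12z^5F_4(\beta)+6yz^4F_3(\beta)+y^2z^3F_2(\beta).\notag
\end{align}
In the Boltzmann limit $R_p/R_n=e^{-y(1/z-1)}$. With heating, $z>1$, neutron production grows more than neutron destruction, which limits the compensation. With $z<1$ and $\alpha>0$ one can have $R_p<1<R_n$, and both changes remove neutrons. The factor $R_e$ differs from one only through Pauli blocking and is given in the appendix.

Let $X_0$ be the standard solution, with $X_0(\infty)=0.1494$. Subtracting its equation from Eq.~(\ref{eq:X}) leaves a linear equation for $\delta X=X-X_0$, whose solution is
\begin{align}
\delta X(\infty)=\int{\rm d}\ln y\,Ae^{-\tilde K}\Big[&\Big(\frac{r_p}{h}-1\Big)e^{-y}(1-X_0)\notag\\
&-\Big(\frac{r_n}{h}-1\Big)X_0\Big],\label{eq:dX}
\end{align}
where $\tilde K(y)=\int_y^\infty(A/h)(r_n+r_pe^{-y'})\,{\rm d}\ln y'$. We replace $\tilde K$ by its standard value $K$, which is an error of second order in the perturbation.

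We evaluate the integral by the trapezoidal rule at $y=\frac34,1,\frac32,2,3,4,6,8,12,16$. Each node has width $\frac12\ln2$, and the last cell ends near the onset of nucleosynthesis. The weights are
\begin{equation}\label{eq:W}
\{W_n,W_p\}=\frac{\ln2}{2}\,\frac{Ae^{-K}}{X_0(\infty)}\,\{X_0,\ e^{-y}(1-X_0)\}.
\end{equation}

Free decay until the onset time $t_{\rm N}$ gives $\Yp=2Xe^{-t_{\rm N}/\tau_n}$. The standard yield fixes $t_{\rm N}/\tau_n=0.206$. This time scales as $1/h_{\rm D}$, where $h_{\rm D}=(1+0.135\,\dN)^{1/2}$ is the enhancement of the expansion rate after $e^\pm$ annihilation. Collecting terms,
\begin{equation}\label{eq:master}
\frac{\delta\Yp}{\Yp}=\mathcal E+\mathcal C+\mathcal B ,
\end{equation}
with
\begin{align}
\mathcal E&=\sum(W_n-W_p)\Big(1-\frac1h\Big)+0.206\Big(1-\frac1{h_{\rm D}}\Big),\notag\\
\mathcal C&=-\sum\frac{W_n(R_n-1)+W_p(1-R_p)}{2h},\notag\\
\mathcal B&=\frac{0.0115}{h_{\rm D}}\big[z^2F_1(\alpha)-F_1(0)\big]_{y\to\infty}-\sum\frac{W_p(1-R_e)}{2h}.\notag
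\end{align}
The first term of $\mathcal B$ is the blocking of neutron decay, derived in the appendix. Inserting Table~\ref{tab:nodes} gives Table~\ref{tab:main}.

Equation~(\ref{eq:master}) can be tested against full network calculations. From $\sum(W_n-W_p)=0.501$ it predicts
\begin{equation}
\frac{\partial\ln\Yp}{\partial\ln(N_\nu,\,G_{\rm N},\,\tau_n)}=(0.164,\ 0.354,\ 0.707).
\end{equation}
Ref.~\cite{Yeh} finds $(0.163,\,0.363,\,0.733)$. The pure-heating row at $2.59\MeV$ tests the capture term as well. It has $T_\nu$ raised by $4.5\%$ and $\delta\Yp=0.0019$. The simulation of Ref.~\cite{HR} at $2.4\MeV$ gives $4.6\%$ and $0.0015$. The difference amounts to $8\%$ of $\mathcal C$.

The baseline omits the electron mass, Fermi corrections to the overall rate and the rise of $T_\gamma/T$. These matter mostly at large $y$, and we assign a $15\%$ uncertainty to $\mathcal C$ to cover them. This is an estimate and not a rigorous bound. The negative sign at $m_\phi=2.59\MeV$ has a much wider margin. It would be lost only if we had overestimated $|\mathcal C|$ by a factor of $1.7$ at the lower $T_{\rm d}$, or $2.1$ at the higher one.

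A simple criterion explains the reversal. For small constant $\alpha$ and $z-1$, the weights give $\mathcal C+\mathcal B=-0.235\,\alpha-0.528\,(z-1)$ and $\mathcal E=0.164\,\delta\rho_\nu/\rho_\nu$. Using $\delta n_\nu/n_\nu=0.912\,\alpha+3(z-1)$ and $\delta\rho_\nu/\rho_\nu=0.952\,\alpha+4(z-1)$, we obtain
\begin{equation}\label{eq:crit}
\frac{\delta\Yp}{\Yp}\simeq0.45\,\frac{\delta\rho_\nu}{\rho_\nu}-0.55\,\frac{\delta n_\nu}{n_\nu}.
\end{equation}
Helium falls if the fractional gain in number exceeds about $0.8$ times the fractional gain in energy. Pure heating has the ratio $3/4$ and just fails. With number conservation, $\delta n_\nu/n_\nu=2n_\phi/(n_\nu+n_{\bar\nu})$ and, to first order, $\delta\rho_\nu/\rho_\nu=\frac43s_\phi/(s_\nu+s_{\bar\nu})$, both evaluated at $T_{\rm d}$. For a scalar that is relativistic at $T_{\rm d}$, the ratio is $(4/9)/(16/63)=7/4$.

\prlsection{Allowed parameter space}{.}%
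A scalar with $m_\phi\ll1\MeV$ acts as ordinary radiation during freeze-out and gives $\delta\Yp\simeq+0.007$. The shift is negative at $2.59\MeV$, so by continuity it vanishes in between. Table~\ref{tab:main} places the zero near $1.2\MeV$. The uncertainty in $\mathcal C$ is about $\pm0.0015$ in $\Yp$ there. It moves the zero by roughly $0.3\MeV$ and has little effect on the corresponding $\dN\simeq0.8$.

Between this zero and $2.59\MeV$, a positive $N_{\rm dr}$ restores the standard helium yield. The total $\dN$ at $\delta\Yp=0$ therefore takes every value from $0.8$ up to $1.1$--$1.5$, where the range reflects $T_{\rm d}$. Only the energy density of the added radiation enters, so it may be a self-interacting fluid that was present before BBN.

Deuterium burns after the scalars have gone. The nuclear network then depends on the new physics only through $h_{\rm D}$ and the neutron supply. Ref.~\cite{Yeh} gives $\Yp\propto G_{\rm N}^{0.363}\tau_n^{0.733}$ and ${\rm D/H}\propto G_{\rm N}^{0.989}\tau_n^{0.419}$. We treat $\tau_n$ as a proxy for the neutron supply and eliminate it. With $G_{\rm N}\propto h_{\rm D}^2$, the result at fixed $\omega_b$ is
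\begin{equation}\label{eq:D}
\delta\ln({\rm D/H})=0.78\ln(1+0.135\,\dN)+0.57\,\frac{\delta\Yp}{\Yp}.
\end{equation}
As a check, this predicts $\partial\ln({\rm D/H})/\partial\ln N_\nu=0.409$, against the published $0.405$.

We adopt $\omega_b=0.02272\pm0.00014$, which Ref.~\cite{Poulin} takes from an early dark energy fit as representative of high-$H_0$ cosmologies. Standard BBN then gives $\Yp=0.2471$. It gives $10^5\,{\rm D/H}=2.383$ with the \texttt{PRIMAT} rates~\cite{Poulin} and $2.428$ with those of Ref.~\cite{Yeh}. Combining the observational, nuclear and $\omega_b$ errors quoted in these papers, the uncertainty of the deuterium comparison is $1.9\%$ and $3.5\%$, respectively.

For $m_\phi=1.29\MeV$ and $N_{\rm dr}=0$, helium lies $+0.7\sigma$ or $-0.2\sigma$ from Eq.~(\ref{eq:obs}), depending on $T_{\rm d}$. Deuterium lies $1.0$--$1.1\sigma$ high with either set of rates. Hence
\begin{equation}
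\dN\simeq0.8,\qquad\chi^2_{\rm BBN}\simeq1.5 ,
\end{equation}
without including our theoretical error. Pure heating gives $\chi^2_{\rm BBN}\simeq17$ at $\dN=0.72$ and $\chi^2_{\rm BBN}\simeq6$ at $\dN=0.58$. Radiation created after BBN leaves the standard abundances. These give $\chi^2_{\rm BBN}\simeq11$ with \texttt{PRIMAT} and $\chi^2_{\rm BBN}\simeq2$ with the other rates.

Setting $\delta\Yp=0$ in Eq.~(\ref{eq:D}) and allowing deuterium to be $2\sigma$ high yields
\begin{equation}\label{eq:ceiling}
\dN\lesssim1.0\ \ (\texttt{PRIMAT}),\qquad\dN\lesssim1.1\ \ (\text{Ref.~\cite{Yeh}}).
\end{equation}
This limit does not depend on how the weak rates were changed. At this $\omega_b$ it holds for any mechanism that restores helium at freeze-out and has the radiation in place during deuterium burning, including a lepton asymmetry. The number-conserving scalar reaches Eq.~(\ref{eq:ceiling}), so within our accuracy no such mechanism can allow more.

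The coupling $g\simeq2\times10^{-6}$ is far below the laboratory limits reviewed in Ref.~\cite{HR}. The SN1987A exclusion band of Ref.~\cite{HZ} ends at $g\,m_\phi\simeq1.6\times10^{-6}\MeV$, above which the scalars decay inside the core. That edge is quoted for $m_\phi\gtrsim10\MeV$. If it is extrapolated at fixed $g\,m_\phi$, both benchmarks lie above it. The margin is small, and a dedicated supernova study would test the scenario.

\prlsection{Concluding remarks}{.}%
A thermal Majoron-like scalar can lower the helium yield while adding radiation, provided its reactions conserve particle number. With the field content of Ref.~\cite{HR}, this allows $\dN\simeq0.8$ against helium data three times more precise. It also removes the deuterium deficit found with \texttt{PRIMAT} at high baryon density. With additional dark radiation, the BBN limit moves from $0.15$ to the deuterium limit of $1.0$--$1.1$.

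This result concerns BBN and is not a complete solution of the Hubble tension. At our coupling, the scalar does not supply the neutrino self-interactions at recombination that were used in Ref.~\cite{HR}. CMB and baryon acoustic oscillation data give $N_{\rm eff}=3.01\pm0.11$ if free-streaming radiation is the only addition to $\Lambda$CDM~\cite{GH}. A viable cosmology therefore needs further physics at later times. One candidate, which we have not fitted, is the conversion of part of the neutrino energy into an interacting fluid after BBN~\cite{Aloni}. A network calculation with gradual decoupling is also needed to sharpen the preferred mass.

\appendix
\section{Appendix}

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|cccccccccc|}
\hline
 & $y$ & 3/4 & 1 & 3/2 & 2 & 3 & 4 & 6 & 8 & 12 & 16\\
\hline
Standard & $X_0$ & .330 & .290 & .238 & .208 & .180 & .169 & .160 & .156 & .153 & .152\\
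 & $W_n$ & .0362 & .2733 & .3911 & .2660 & .1228 & .0702 & .0337 & .0210 & .0114 & .0077\\
 & $W_p$ & .0347 & .2459 & .2800 & .1370 & .0278 & .0063 & .0004 & 0 & 0 & 0\\
\hline
$m_\phi=Q$ & $\alpha$ & 0 & .049 & .166 & .294 & .533 & .683 & .755 & .752 & .747 & .747\\
$T_{\rm d}=4Q/3$ & $z$ & 1 & .9892 & .9653 & .9410 & .9024 & .8845 & .8839 & .8880 & .8898 & .8898\\
$\hat{\mathcal N}_{\rm d}=7.3866$ & $\dN$ & .53 & .55 & .59 & .62 & .69 & .74 & .78 & .78 & .78 & .78\\
$\sigma=3.6141$ & $R_n$ & 1 & .998 & 1.002 & 1.019 & 1.086 & 1.165 & 1.264 & 1.298 & 1.319 & 1.329\\
 & $R_p$ & 1 & .988 & .955 & .911 & .812 & .728 & .61 & & & \\
\hline
$m_\phi=Q$ & $\alpha$ & .043 & .095 & .218 & .354 & .610 & .770 & .845 & .841 & .837 & .837\\
$T_{\rm d}=2Q$ & $z$ & .9902 & .9788 & .9538 & .9285 & .8879 & .8691 & .8687 & .8730 & .8748 & .8748\\
$\hat{\mathcal N}_{\rm d}=7.5753$ & $\dN$ & .57 & .58 & .62 & .67 & .74 & .79 & .83 & .83 & .84 & .84\\
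$\sigma=3.5488$ & $R_n$ & .996 & .994 & .999 & 1.018 & 1.091 & 1.178 & 1.284 & 1.321 & 1.346 & 1.358\\
 & $R_p$ & .989 & .975 & .937 & .888 & .778 & .685 & .57 & & & \\
\hline
$m_\phi=2Q$ & $\alpha$ & 0 & .107 & .303 & .425 & .487 & .486 & .482 & .482 & .482 & .482\\
$T_{\rm d}=4Q/3$ & $z$ & 1 & .9790 & .9458 & .9302 & .9291 & .9327 & .9344 & .9345 & .9345 & .9345\\
$\hat{\mathcal N}_{\rm d}=6.8000$ & $\dN$ & .45 & .48 & .53 & .57 & .60 & .60 & .60 & .60 & .60 & .60\\
$\sigma=3.8142$ & $R_n$ & 1 & 1.006 & 1.044 & 1.097 & 1.170 & 1.198 & 1.215 & 1.223 & 1.232 & 1.238\\
 & $R_p$ & 1 & .987 & .969 & .964 & .959 & .928 & .83 & & & \\
\hline
$m_\phi=2Q$ & $\alpha$ & .110 & .231 & .454 & .593 & .662 & .660 & .656 & .655 & .655 & .655\\
$T_{\rm d}=2Q$ & $z$ & .9772 & .9541 & .9174 & .9003 & .8994 & .9035 & .9052 & .9053 & .9053 & .9053\\
$\hat{\mathcal N}_{\rm d}=7.1873$ & $\dN$ & .54 & .58 & .64 & .68 & .72 & .72 & .73 & .73 & .73 & .73\\
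$\sigma=3.6824$ & $R_n$ & .998 & 1.006 & 1.053 & 1.117 & 1.206 & 1.240 & 1.264 & 1.276 & 1.290 & 1.299\\
 & $R_p$ & .983 & .965 & .937 & .924 & .901 & .849 & .71 & & & \\
\hline
Heating, $m_\phi=Q$ & $z$ & 1 & 1.0028 & 1.0095 & 1.0165 & 1.0295 & 1.0393 & 1.0501 & 1.0538 & 1.0550 & 1.0551\\
Heating, $m_\phi=2Q$ & $z$ & 1 & 1.0070 & 1.0199 & 1.0297 & 1.0403 & 1.0438 & 1.0450 & 1.0450 & 1.0450 & 1.0450\\
\hline
\end{tabular}
\caption{Inputs to Eq.~(\ref{eq:master}), for $N_{\rm dr}=0$. Each pair $(\alpha,z)$ can be checked by substitution in Eq.~(\ref{eq:adiabat}), with $x=m_\phi y/(Qz)$ and $\hat{\mathcal N}_{\rm d}=\hat{\mathcal N}(x_{\rm d},0)$. All entries have $2\alpha<x$, so no Bose condensate forms. $R_p$ is omitted where its weight is negligible. The heating rows have $\alpha=0$ and $T_{\rm d}=4Q/3$.}
\label{tab:nodes}
\end{table*}

Here we supply the decoupling temperature, the standard solution and the blocking terms.

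For Maxwell--Boltzmann statistics, the transfer rates from the electron plasma to the neutrinos, summed over flavors, are~\cite{Escudero}
\begin{align}
\dot n&=8\kappa\,(T_\gamma^8-e^{2\alpha}T_\nu^8),\\
\dot\rho&=\kappa\big[32(T_\gamma^9-e^{2\alpha}T_\nu^9)+56e^\alpha T_\gamma^4T_\nu^4(T_\gamma-T_\nu)\big],\notag
\end{align}
with $\kappa=(3-4s_W^2+24s_W^4)G_{\rm F}^2/\pi^5$. Using $n=6e^\alpha T_\nu^3/\pi^2$ and $\rho=3nT_\nu$, the vector $\Delta=(\delta n/n,\ \delta\rho/\rho)$ of small departures from equilibrium obeys
\begin{equation}
\dot\Delta=-\pi^2\kappa T^5\begin{pmatrix}0&8/3\\-44/9&76/9\end{pmatrix}\Delta .
\end{equation}
The eigenvalues of the matrix are $6.41$ and $2.03$, and $\pi^2\kappa T^5/H=0.033\,(T/{\rm MeV})^3$. The two relaxation rates equal $H$ at $1.68\MeV$ and $2.46\MeV$. We use the spread between our two values of $T_{\rm d}$ to estimate the error of sudden decoupling.

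The standard solution of Eq.~(\ref{eq:X}) is~\cite{BBF}
\begin{align}
K&=\frac14\left[\frac4{y^3}+\frac3{y^2}+\frac1y+\Big(\frac4{y^3}+\frac1{y^2}\Big)e^{-y}\right],\\
X_0&=\frac1{1+e^y}+e^{K(y)}\int_0^y\frac{e^{\,y'-K(y')}}{(1+e^{y'})^2}\,{\rm d}y' .\notag
\end{align}
Simpson's rule gives the first row of Table~\ref{tab:nodes}.

Electron capture has a rate proportional to $\int u^2(u+y)^2e^{-u}(1-f_\nu)\,{\rm d}u$, where $u=p/T$. Write $f_0=(e^u+1)^{-1}$. To first order, $\delta f_\nu=f_0(1-f_0)[\alpha+u(1-1/z)]$. Since $e^{-u}(1-f_0)=f_0$,
\begin{equation}
1-R_e=\frac{\int u^2(u+y)^2f_0^2\,[\alpha+u(1-1/z)]\,{\rm d}u}{2G(0,1)} .
\end{equation}
The moments are $\int u^kf_0^2\,{\rm d}u=k!\,[F_k(0)-F_{k-1}(0)]$, equal to $0.158$, $0.273$, $0.602$ and $1.612$ for $k=2,\dots,5$. The analogous correction to positron capture is smaller by a factor of order $e^{-y}$ and is dropped.

In neutron decay the antineutrino spectrum is ${\rm d}\Gamma/{\rm d}p=p^2E_ep_e/(\tau_n\lambda m_e^5)$, with $E_e=Q-p$ and $\lambda=1.636$. Extra blocking raises $\ln\Yp$ by $\int{\rm d}t\,{\rm d}p\,\delta f_\nu\,{\rm d}\Gamma/{\rm d}p$. At fixed $p$ we have ${\rm d}t\simeq Q^2u\,{\rm d}u/(p^2H_Qh_{\rm D})$, where $H_Q=1.13~{\rm s}^{-1}$ is the standard Hubble rate at $T=Q$.

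We use the final $\delta f_\nu(u)$ throughout, which slightly overestimates this positive term. Decays count until $T_{\rm N}\simeq0.06\MeV$, so the $p$ integral runs from $uT_{\rm N}$ to $Q-m_e$. It is elementary and leaves
\begin{equation}
\frac{c}{h_{\rm D}}\int u\,\delta f_\nu(u)\left[\frac{(Q-uT_{\rm N})^2-m_e^2}{Q^2-m_e^2}\right]^{3/2}{\rm d}u ,
\end{equation}
where $c=Q^2(Q^2-m_e^2)^{3/2}/(3\tau_n\lambda m_e^5H_Q)=0.0165$. The weight $u\,\delta f_\nu$ is centered at $u\simeq2$, where the last factor equals $0.70$. Together with $\int u\,\delta f_\nu\,{\rm d}u=z^2F_1(\alpha)-F_1(0)$, this gives the first term of $\mathcal B$.

\end{document}
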